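# Linear systems on graphs: one identity and one recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauner, Glebe and Perkinson computed the sizes of all complete linear systems on a finite graph by classifying its systems of primary and secondary divisors. We prove their theorem in full by making two substitutions in one polynomial identity. For cycle graphs they used invariant theory to show that complete linear systems are counted by binary necklaces. We replace that argument by an elementary recursion on words. The recursion is a bijection for all values of the parameters, which answers their question.

## 1. The theorem and previous work

Let $G$ be a finite connected multigraph with vertex set $V$, Laplacian $L$ and a fixed vertex $q$. Write $\mathbb N=\{0,1,2,\dots\}$. A *divisor* is an element of $\mathbb Z^V$, and its degree is the sum of its coordinates. We identify each vertex with the corresponding basis vector. The *complete linear system* of $D$ is
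$$|D|=(D+L\mathbb Z^V)\cap\mathbb N^V .$$

The *Jacobian* $J$ is the group of degree-zero divisors modulo $L\mathbb Z^V$. It is finite because $L$ has rank $|V|-1$. Define the surjective homomorphism
$$c:\mathbb Z^V\to J,\qquad c(E)=[E-\deg(E)\,q],$$
and let $o_v$ be the order of $c(v)$. For $g\in J$ put
$$\mathbb E_g=\{E\in\mathbb N^V: c(E)=g\},\qquad \Lambda_g(z)=\sum_{E\in\mathbb E_g}z^{\deg E}.$$
If $g=[D]$, the coefficient of $z^k$ in $\Lambda_g$ is $\#|D+kq|$. These series therefore record the sizes of all complete linear systems on $G$.

A *primary–secondary system* consists of finite sets $\mathcal P\subset\mathbb E_0$ and $\mathcal S_g\subset\mathbb E_g$ (for $g\in J$) such that, for each $g$, every $E\in\mathbb E_g$ has exactly one expression
$$E=F+\sum_{P\in\mathcal P}a_PP,\qquad F\in\mathcal S_g,\quad a_P\in\mathbb N. \tag{1}$$

The main theorem of Brauner, Glebe and Perkinson is the following.

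**Theorem 1** ([BGP, Theorem 3.1, Corollary 3.2, Proposition 3.4(3)]). *Primary–secondary systems exist. They are exactly the families*
$$\mathcal P=\{\ell_v v: v\in V\},\qquad \mathcal S_g=\{F\in\mathbb E_g: F(v)<\ell_v\text{ for all }v\}, \tag{2}$$
*where each $\ell_v$ is a positive multiple of $o_v$. For each such system,*
$$\Lambda_g(z)=\frac{\sum_{F\in\mathcal S_g}z^{\deg F}}{\prod_{v}(1-z^{\ell_v})},\qquad \#\mathcal S_g=\frac{\prod_v\ell_v}{\#J}. \tag{3}$$
*In particular, $\ell_v=o_v$ gives the primary divisors of least degree and the fewest secondary divisors.*

The only earlier proof of the full statement that I know is the one in [BGP]. It has five steps:

1. Construct the expression (1) by division with remainder, and check its uniqueness.
2. Find a primary divisor on each axis by analysing the least multiple of $o_vv$ that is not secondary.
3. Exclude further primary divisors by linear independence.
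4. Identify the secondary sets. This step is left to the reader.
5. Compute the generating function.

**What is new.** We observe that the definition of a system is equivalent to a single polynomial identity. Steps 1–4 are then read off from that identity. No extremal choice or linear algebra is needed, and all the secondary sets are identified at once.

Encoding unique sums by products of polynomials is a classical device in tiling problems; see [CM]. Multivariate series also appear in [BGP], but only after the classification has been proved. The simplification comes from using them to prove it.

Section 3 treats the other principal result of [BGP], on cycles and necklaces, and gives its history separately.

## 2. Proof of Theorem 1

The zero divisor cannot be primary, since its coefficient in (1) would not be unique. So consider arbitrary finite sets $\mathcal P\subset\mathbb E_0\setminus\{0\}$ and $\mathcal S_g\subset\mathbb E_g$. Put
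$$\mathcal S=\bigcup_g\mathcal S_g,\qquad x^E=\prod_v x_v^{E(v)},\qquad S(x)=\sum_{F\in\mathcal S}x^F .$$
Adding elements of $\mathcal P$ does not change $c$. Hence the number of expressions (1) for $E$ is the coefficient of $x^E$ in $S(x)/\prod_P(1-x^P)$. The sets form a system exactly when this series equals $\sum_{E\in\mathbb N^V} x^E=1/\prod_v(1-x_v)$, that is, when
$$\boxed{\;S(x)\prod_{v\in V}(1-x_v)=\prod_{P\in\mathcal P}(1-x^P).\;}\tag{$*$}$$

The sets (2) satisfy $(*)$, because for them $S(x)$ is
$$B(x):=\prod_v\bigl(1+x_v+\dots+x_v^{\ell_v-1}\bigr).$$

Conversely, suppose that $(*)$ holds.

*Set one variable $x_v$ equal to $1$.* The left side becomes the zero polynomial, so some factor on the right does too. Thus $\mathcal P$ contains a positive multiple $\ell_vv$ of $v$, and $o_v\mid\ell_v$ because $\mathcal P\subset\mathbb E_0$. Choose one such element for each $v$, and let $\mathcal P'$ be the rest of $\mathcal P$. Dividing $(*)$ by $\prod_v(1-x_v)$ gives
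$$S(x)=B(x)\prod_{P\in\mathcal P'}(1-x^P)\neq0 .$$

*Now set all the variables equal to $1$.* The left side becomes $\#\mathcal S>0$, so $\mathcal P'$ is empty. Therefore $S(x)=B(x)$, and the sets are those in (2).

The first formula in (3) is the sum of $z^{\deg E}$ over all expressions (1). For the second, identify the box $\mathcal S$ with $\prod_v\mathbb Z/\ell_v\mathbb Z$. Then $c$ induces a homomorphism from this group onto $J$, and its fibres are the sets $\mathcal S_g$. ∎

### The other forms of the theorem

The following routine translations recover the other versions of the result in [BGP].

**M-matrices** [BGP, §7]. Here $L$ is replaced by an integer matrix of rank $|V|-1$ with a positive integer left null vector $\phi$, where $\phi_q=1$. Degree is defined by $\deg E=\sum_v\phi_vE(v)$. The group $J$ is still finite and $c$ is still a surjective homomorphism. The classification used nothing else. So Theorem 1 holds with the same proof, with $z^{\phi_v\ell_v}$ in place of $z^{\ell_v}$ in (3).

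**The Molien formula** [BGP, Corollary 5.2]. For a character $\chi$ of $J$, expanding geometric series gives
$$\sum_g\chi(g)\Lambda_g(z)=\prod_v\bigl(1-\chi(c(v))z^{\deg v}\bigr)^{-1}.$$
Here $\deg v$ is the degree of $v$ as a divisor: $1$ for graphs and $\phi_v$ for M-matrices. Orthogonality of characters yields
$$\Lambda_g(z)=\frac1{\#J}\sum_\chi\frac{\overline{\chi(g)}}{\prod_v\bigl(1-\chi(c(v))z^{\deg v}\bigr)} .$$

**Cones** [BGP, §4]. Let $\deg D=0$. The map $(f,t)\mapsto D+tq+Lf$ is an affine isomorphism from $\{f\in\mathbb R^V:f(q)=0\}\times\mathbb R$ to $\mathbb R^V$. It carries the integer points onto $c^{-1}([D])$. The cone of [BGP] is by definition the preimage of the nonnegative orthant. Its integral ray generators thus correspond, under the linear part of the map, to the divisors $\ell_vv$. Its fundamental parallelepipeds are the preimages of the boxes $\prod_v[0,\ell_v)$, so their integer points correspond to the secondary divisors.

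## 3. Cycles and necklaces

### 3.1 Statement and previous work

Let $C_n$ be the cycle with vertices $v_1,\dots,v_n=q$, indexed modulo $n$, and put $D_j=v_j-q$.

A *necklace* is a rotation class of binary words. Its *symmetry* is the number of rotations that fix one of its words, which is its length divided by its period. Let $N(n,k;j)$ be the set of necklaces with $n$ ones and $k$ zeros whose symmetry divides $j$. For $j=0$ this is the set of all such necklaces.

**Theorem 2.** *For all $n\ge1$, $k\ge0$ and $j\in\mathbb Z$, there is an explicit bijection between the linear system $|D_j+kq|$ on $C_n$ and $N(n,k;j)$.*

The symmetry always divides $n$ and $k$. So it divides $j$ exactly when the period is divisible by $(n+k)/\gcd(n,k,j)$, which is the condition used in [BGP].

The equality of cardinalities is [BGP, Corollary 6.4]. It is proved there using relative invariants, a Fourier change of coordinates and Reynolds operators. It is also equivalent to cyclic sieving for multisets [RSW, Theorem 1.1 and Proposition 2.1]. Earlier enumerations are in [F] and [EJP].

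Bijections were known when $\gcd(n,k)=1$ [BGP, Theorem 6.7], and when $j=0$ and $n$ or $k$ is prime [OP]. A general bijection is asked for in [BGP, §8, I] and, for $j=0$, in [OP]. To my knowledge, Theorem 2 is the first.

For the count alone, a roots-of-unity calculation is also short. The advantage of the proof below is that it uses only rotation of words and the Chinese remainder theorem, and it gives a bijection.

Its ingredients have precedents. The cut in Lemma 4 is the usual one behind the $q$-Vandermonde identity. Ahlbach and Swanson [AS] sort words by cyclic descents and use periodicity under rotation, in a proof of cyclic sieving that they describe as not entirely bijective. The count in Lemma 5 is an orbit version of the product rule for cyclic sieving [BER].

### 3.2 Divisors as words

On $C_n$, the columns of $L$ give $[v_{i+1}-v_i]=[v_i-v_{i-1}]$. Hence $c(v_i)=i\,c(v_1)$ and $n\,c(v_1)=0$. Also, $E\mapsto\sum_i iE(v_i)\bmod n$ vanishes on every column of $L$. It follows that $|D_j+kq|$ consists of the $E\in\mathbb N^n$ with
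$$\sum_i E_i=k,\qquad \sum_i iE_i\equiv j\pmod n.$$

Call a binary word *rooted* if it begins with $1$. The rooted word $10^{E_1}10^{E_2}\cdots10^{E_n}$ has *code* $E$. Let $\operatorname{inv}(w)$ count the pairs of positions in $w$ that hold a $1$ and, later, a $0$. The word with code $E$ has $\operatorname{inv}=\sum_i iE_i$. So we may identify $|D_j+kq|$ with
$$W(n,k;j)=\{\text{rooted words with $n$ ones, $k$ zeros and }\operatorname{inv}\equiv j \!\!\pmod n\}.$$

We show that $W$ and $N$ satisfy the same recursion.

**Lemma 3.** *Let $\alpha$ be a necklace of length $m$ with $r\ge1$ ones, and let $t\in\mathbb Z$. Then $\alpha$ contains as many words with $\operatorname{inv}\equiv t\pmod m$ as rooted words with $\operatorname{inv}\equiv t\pmod r$.*

*Proof.* Let $d$ be the symmetry of $\alpha$ and let $h=\gcd(m,r)$. Moving the first letter to the end changes $\operatorname{inv}$ by $r$ if that letter is $0$, and by $r-m$ if it is $1$. So $\operatorname{inv}$ is constant modulo $h$ on $\alpha$. If this constant is not $t \bmod h$, both counts are zero. Suppose that it is.

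The move cycles through the $m/d$ words of $\alpha$, adding $r$ modulo $m$ at each step. It therefore visits each of the $m/h$ possible residues equally often, namely $h/d$ times.

Moving the whole first block $10\cdots0$ to the end cycles through the $r/d$ rooted words, adding $-m$ modulo $r$ at each step. It visits each of the $r/h$ possible residues equally often, again $h/d$ times. ∎

We match the two sets in Lemma 3 in lexicographic order.

**Lemma 4** (cutting a word). *For $n,k\ge1$ there is a bijection*
$$W(n,k;j)\;\cong\;\bigsqcup_{r=1}^{\min(n,k)}\;\bigsqcup_{i=0}^{r-1}\;W(r,k-r;i)\times W(r,n-r;j-i).$$

*Proof.* Write a rooted word with $n$ ones and $k$ zeros as $w=uv$, where $u$ has length $k$. If $u$ has $r$ ones, then $v$ has length $n$ and $r$ zeros. Let $v^*$ be $v$ reversed, with $0$ and $1$ exchanged. Then $v^*$ has $r$ ones and $\operatorname{inv}(v^*)=\operatorname{inv}(v)$, so
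$$\operatorname{inv}(w)=\operatorname{inv}(u)+\operatorname{inv}(v^*)+r^2 .$$

Fix the rooted word $u$. It lies in $W(r,k-r;i)$ for exactly one pair $(r,i)$ in the stated range. Put $t=j-\operatorname{inv}(u)-r^2$. Then $w\in W(n,k;j)$ exactly when $\operatorname{inv}(v^*)\equiv t\pmod n$.

Lemma 3, applied to each necklace of length $n$ with $r$ ones, matches these words $v^*$ with the rooted words $y$ that satisfy $\operatorname{inv}(y)\equiv t\equiv j-i\pmod r$. These $y$ are the elements of $W(r,n-r;j-i)$. Send $w$ to $(u,y)$. ∎

**Lemma 5** (separating the runs of a necklace). *For $n,k\ge1$ there is a bijection*
$$N(n,k;j)\;\cong\;\bigsqcup_{r=1}^{\min(n,k)}\;\bigsqcup_{i=0}^{r-1}\;N(r,k-r;i)\times N(r,n-r;j-i).$$

*Proof.* A necklace with $n$ ones, $k$ zeros and $r$ cyclic runs of each letter has the form
$$\gamma(a,b)=[\,0^{a_1+1}1^{b_1+1}\cdots0^{a_r+1}1^{b_r+1}\,].$$
Here $a,b\in\mathbb N^r$ have sums $k-r$ and $n-r$, and they are unique up to simultaneous rotation. Read as codes, they determine two necklaces $\alpha$ and $\beta$, each with $r$ ones, and with $k-r$ and $n-r$ zeros respectively.

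Fix $\alpha$ and $\beta$, with symmetries $d$ and $e$, and put $p=\operatorname{lcm}(d,e)$. Let $a,b$ be their lexicographically least codes. Under the rotation $\rho$ of $\mathbb N^r$, these have periods $r/d$ and $r/e$.

The necklaces that give the pair $(\alpha,\beta)$ are the $\gamma(a,\rho^sb)$ with $s\in\mathbb Z$. Two shifts $s$ give the same necklace exactly when they agree modulo $\gcd(r/d,r/e)=r/p$. Each of these necklaces has symmetry $\gcd(d,e)$, the order of the common stabilizer of $a$ and $b$ in $\mathbb Z/r\mathbb Z$. So $(\alpha,\beta)$ accounts for $r/p$ elements on the left if $\gcd(d,e)\mid j$, and for none otherwise.

On the right, $(\alpha,\beta)$ occurs once for each $i\in\{0,\dots,r-1\}$ with $d\mid i$ and $e\mid j-i$. By the Chinese remainder theorem, such $i$ exist exactly when $\gcd(d,e)\mid j$, and they then form one residue class modulo $p$. In that case $\lfloor i/p\rfloor$ takes each value $0,\dots,r/p-1$ once. Hence
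$$(r,i,\alpha,\beta)\longmapsto\gamma\bigl(a,\rho^{\lfloor i/p\rfloor}b\bigr)$$
is a bijection from the right side to the left. ∎

**Proof of Theorem 2.** We use induction on $n+k$, for all $j$ at once.

If $k=0$, the only word is $1^n$, which has no inversions and has symmetry $n$. Both $W(n,0;j)$ and $N(n,0;j)$ have one element if $n\mid j$, and both are empty otherwise.

If $k\ge1$, apply Lemma 4. The two resulting words have lengths $k$ and $n$, both less than $n+k$. Map them to necklaces by induction, and combine these by Lemma 5 with the same $r$ and $i$. ∎

The lengths of the two pieces add up to $n+k$, so the recursion has at most $n+k$ leaves. Each step only lists and compares rotations. The bijection and its inverse can therefore be computed in time polynomial in $n+k$.

**Example.** For $n=k=3$ and $j=0$ the bijection is as follows.

| Divisor | $u\,\vert\,v$ | $r$ | $i$ | $y$ | Necklace |
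|---|---|---|---|---|---|
| $(3,0,0)$ | $100\,\vert\,011$ | 1 | 0 | $100$ | $[000111]$ |
| $(0,3,0)$ | $110\,\vert\,001$ | 2 | 0 | $110$ | $[010011]$ |
| $(1,1,1)$ | $101\,\vert\,010$ | 2 | 1 | $101$ | $[011001]$ |
| $(0,0,3)$ | $111\,\vert\,000$ | 3 | 0 | $111$ | $[010101]$ |

### 3.3 A consequence for subset sums

For odd $m$, Chan [C] used finite fields to construct a bijection between the zero-sum subsets of $\mathbb Z/m\mathbb Z$ and the binary necklaces of length $m$. A bijection that also respects the size of the subset is asked for in [DE, Problem 2.2]. Theorem 2 supplies one.

**Corollary 6.** *For odd $m$ and $0\le k\le m$, there is an explicit bijection between the zero-sum $k$-subsets of $\mathbb Z/m\mathbb Z$ and the necklaces of length $m$ with $k$ zeros.*

*Proof.* If $k=m$, both sets have one element. Otherwise, encode a $k$-subset $A\subset\{0,\dots,m-1\}$ by the word whose zeros are at the positions in $A$. This word has $\operatorname{inv}=\sum_{a\in A}a-\binom k2$. Lemma 3 and Theorem 2 thus match the zero-sum subsets with $N\bigl(m-k,k;-\binom k2\bigr)$. The symmetry of any necklace of length $m$ with $k$ zeros is an odd divisor of $k$, so it divides $\binom k2$. Hence every such necklace belongs to this set. ∎

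## References

[AS] C. Ahlbach and J. P. Swanson, *Refined cyclic sieving on words for the major index statistic*, European J. Combin. 73 (2018); arXiv:1706.08631.

[BER] A. Berget, S.-P. Eu and V. Reiner, *Constructions for cyclic sieving phenomena*, SIAM J. Discrete Math. 25 (2011), 1297–1314.

[BGP] S. Brauner, F. Glebe and D. Perkinson, *Enumerating linear systems on graphs*, arXiv:1906.04768.

[C] S. H. Chan, *A bijection between necklaces and multisets with divisible subset sum*, Electron. J. Combin. 26(1) (2019), P1.37.

[CM] E. M. Coven and A. Meyerowitz, *Tiling the integers with translates of one finite set*, J. Algebra 212 (1999), 161–174.

[DE] R. Dougherty-Bliss and S. Elizalde, *Necklaces, subset sums, and cyclic permutations*, arXiv:2603.15830.

[EJP] A. Elashvili, M. Jibladze and D. Pataraia, *Combinatorics of necklaces and "Hermite reciprocity"*, J. Algebraic Combin. 10 (1999), 173–188.

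[F] M. L. Fredman, *A symmetry relationship for a class of partitions*, J. Combin. Theory Ser. A 18 (1975), 199–202.

[OP] S. Oh and J. Park, *Necklaces and slimes*, arXiv:1904.11046.

[RSW] V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.
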